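\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\z}{{\zeta}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Affine pavings from vector fields with degenerate zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$, and let
$V$ be a vector field on $X$ whose zero set is finite and nonempty. When
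the zeros are simple, the Bia\l ynicki-Birula theorem cuts $X$ into affine
spaces. We obtain such a decomposition for degenerate zeros, provided that
the linear parts of $V$ have no nilpotent Jordan block of size greater than
one. The essential case is that of a zero with vanishing linear part, where
$X$ may carry no torus action at all. Then the orbits of $V$ approach the
zero in exactly $2^n$ ways, and the points with a given mode of approach
form an affine space. The proof rests on an estimate for the orbits, which
yields a smooth degeneration of $X$ to a variety with an action of the
affine group of the line. For all these vector fields, the integral Chow
groups and Lawson homology groups of $X$ agree with its homology. This
answers, for this class, two questions of Hu. The case of larger nilpotent
Jordan blocks is not settled here.
\end{abstract}

\maketitle

\section{Preliminaries}
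Throughout, $X$ is a smooth connected complex projective variety of
dimension $n\ge 1$, and $V$ is a vector field on $X$. At a zero $p$, the
linear part of $V$ is an endomorphism $dV_p$ of $T_pX$. The zero is
{\em totally degenerate} if $dV_p=0$. An {\em affine paving} of $X$ is a
finite filtration by closed subsets in which each successive difference is
a disjoint union of affine spaces, called the cells.

Suppose the zero set of $V$ is finite and nonempty. If all the $dV_p$ are
invertible, the zeros are the fixed points of a torus, and $X$ has an affine
paving by \cite{BB,BB2}. In general, one has $h^{p,q}(X)=0$ for $p\ne q$ by
the theorem of Carrell and Lieberman \cite{CL}, and Carrell conjectured that
$X$ is rational. Special cases were obtained by Konarski and by Hwang, who
treated in particular an isolated totally degenerate zero (see the
introduction of \cite{HW} for these results). Hu and Wu \cite{HW} proved the
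conjecture by a computation in the graded Grothendieck ring of varieties.
Their argument produces no cells.

Two finer questions are raised by Hu in \cite[\S 1 and \S 3.2]{Hu}. Is there
a decomposition of Bia\l ynicki-Birula type for actions of the additive
group? And, when the zeros are isolated, do the Chow groups and the Lawson
homology groups of $X$ agree with its homology over $\mZ$? (The statement
with rational coefficients is asserted in \cite{Hu}; we do not use it.) We
will answer both questions affirmatively, in every dimension, for vector
fields with isolated zeros such that $\ker dV_p=\ker (dV_p)^2$ at each zero.
The precise statements are Theorems \ref{main} and \ref{general}.

We often use two facts on an algebraic action of $\mG_a$ on a nonempty
complete scheme: there is a fixed point (Borel), and the fixed locus is
connected if the scheme is connected (Horrocks \cite{Ho}). They give the
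following standard reduction.

\begin{lemma}\label{additive}
If $V$ has an isolated totally degenerate zero $o$, then its flow is an
algebraic action of $\mG_a$, and $o$ is the only zero of $V$.
\end{lemma}

\begin{proof}
The stabilizer of $o$ in $\Aut^0(X)$ is a linear algebraic group, since it
acts faithfully on the jets of sufficiently high order at $o$. Let
$V=V_s+V_u$ be the decomposition of $V$ into semisimple and nilpotent parts
in its Lie algebra. The linear part of $V_s$ is the semisimple part of
$dV_o$, which is zero. A torus in the stabilizer acts faithfully on $T_oX$,
so $V_s=0$. Hence $V$ generates an algebraic action of $\mG_a$. Its fixed
locus is connected and has $o$ as an isolated point.
\end{proof}

In \S\S 2--6 we assume the hypothesis of Lemma \ref{additive}, and we write
$\varphi_t$ for the flow. For each $x\in X$, the map $t\mapsto\varphi_t(x)$
extends to a morphism
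$$
f_x:\mP^1\to X,\qquad f_x(\infty)=o.
$$

\section{The orbit polynomials}
Choose a very ample line bundle $L$ and a section $\ell$ of $L$ with
$\ell(o)\ne 0$. Like every line bundle on $X$, the bundle $L$ has a
$\mG_a$--linearization. Pull-back by $\varphi_t$ acts on $H^0(X,L)$ as
$\exp(tD)$ with $D$ nilpotent. Let $d$ be the largest integer such that
$D^d\ell\ne 0$. To a point $x\in X$ we attach the polynomial
$$
p_x(t)=\sum_{k=0}^d (D^k\ell)(x)\,\frac{t^k}{k!},
$$
which is defined up to a nonzero scalar. It represents the section
$f_x^*\ell$ on $\mA^1$. As this section does not vanish at $\infty$, we have
$p_x\ne 0$ and
\begin{equation}\label{degree}
\deg p_x=\deg f_x^*L.
\end{equation}
Let $\mP^d$ be the projective space of polynomials of degree at most $d$.
The morphism
$$
P:X\to\mP^d,\qquad x\mapsto[p_x],
$$
satisfies $P^*\cO(1)=L$, so it is finite. It is also equivariant:
$$
P(\varphi_u(x))=[p_x(t+u)].
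$$
The translations fix only the point $[1]$ of $\mP^d$. Hence $P(o)=[1]$.

Let $Y$ be the affine open set where $\ell\ne0$, and let $\fm\subset\mC[Y]$
be the ideal of $o$. For $x\in Y$ we normalize $p_x$ by writing
$$
p_x(t)=1+c_1(x)t+\cdots+c_d(x)t^d,\qquad c_k=\frac{D^k\ell}{k!\,\ell}.
$$
The map $(c_1,\dots,c_d):Y\to\mA^d$ is finite. By the Leibniz rule,
\begin{equation}\label{recursion}
(k+1)c_{k+1}=V(c_k)+c_1c_k,\qquad c_{d+1}=0.
\end{equation}

Let $\tau(x)$ be the least absolute value of a root of $p_x$, or $\infty$ if
there is no root. Thus $\tau(x)$ is the time that the orbit of $x$ needs to
leave $Y$. The next estimate says that an orbit which stays in $Y$ for a long
time must start very close to $o$.

\begin{proposition}\label{estimate}
For each $h\in\fm$ there is a constant $C$ such that
$$
|h(x)|\le \frac{C}{\tau(x)}
$$
for all $x\in Y$ with $\tau(x)\ge 4$.
\end{proposition}

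\begin{proof}
The set
$$
K=\Big\{y\in Y\ \Big|\ |c_k(y)|\le\tbinom{d}{k}\text{ for }1\le k\le d\Big\}
$$
is compact. Let $M$ be the maximum of $|h|$ on $K$. If $u\in\mC$ is at
distance at least $1$ from every root $r$ of $p_x$, then
$$
p_{\varphi_u(x)}(t)=\prod_r\Big(1+\frac{t}{u-r}\Big),
$$
and so $\varphi_u(x)\in K$.

The function $g(u)=h(\varphi_u(x))$ is rational. Its poles are among the
roots of $p_x$, and $g(\infty)=h(o)=0$. If there is no root, then $g=0$ and
we are done. Otherwise, let $\Omega$ be the union of the discs of radius
$\rho$ about the roots, where $\rho\in[1,2]$ is chosen so that no two
distinct boundary circles are tangent. Then $\partial\Omega$ has length at
most $4\pi d$, and on $\partial\Omega$ we have $|g|\le M$ and
$|u|\ge\tau(x)/2$. The form $g(u)\,du/u$ is regular at $\infty$. So the
residue theorem gives
$$
h(x)=g(0)=-\frac{1}{2\pi i}\int_{\partial\Omega}g(u)\,\frac{du}{u},
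$$
and we may take $C=4dM$.
\end{proof}

\section{The quadratic part}
Put $E=T_oX$, so that $\mC[E]=\bigoplus_k\fm^k/\fm^{k+1}$. Choose
$x_1,\dots,x_n\in\fm$ giving a basis of $\fm/\fm^2$. They are analytic
coordinates near $o$, and they induce linear coordinates
$\xi_1,\dots,\xi_n$ on $E$.

Since $dV_o=0$, we have $V(\fm^k)\subseteq\fm^{k+1}$ for all $k$. Hence $V$
induces a derivation of degree one of $\mC[E]$, that is, a homogeneous
quadratic vector field
$$
Q=\sum_{i=1}^n Q_i\,\frac{\partial}{\partial\xi_i}.
$$
We also view $Q$ as a map from $E$ to $E$. A priori $Q$ could vanish on a
cone of positive dimension, or even identically, although the zero of $V$ is
isolated. We now show that this does not happen.

From $c_1\in\fm$ and (\ref{recursion}) we get $c_k\in\fm^k$. Let $\gamma_k$
be the class of $c_k$ in $\fm^k/\fm^{k+1}$. It is a form of degree $k$ on
$E$.

\begin{proposition}\label{isolated}
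The origin is the only common zero of $\gamma_1,\dots,\gamma_d$ in $E$. It
is also the only zero of $Q$.
\end{proposition}

\begin{proof}
Let $\xi$ be a common zero of the $\gamma_k$. For small $\varepsilon>0$, let
$x(\varepsilon)$ be the point near $o$ with coordinates $\varepsilon\xi$.
Then $\varepsilon^{-k}c_k(x(\varepsilon))$ tends to $\gamma_k(\xi)=0$ as
$\varepsilon\to 0$. So the polynomial $p_{x(\varepsilon)}(t/\varepsilon)$
tends to $1$, and therefore
$$
\varepsilon\,\tau(x(\varepsilon))\to\infty.
$$
By Proposition \ref{estimate} for $h=x_i$, we have
$|\xi_i|\le C/(\varepsilon\,\tau(x(\varepsilon)))$. Thus $\xi=0$.

Now suppose that $Q(\xi)=0$. Taking leading terms in (\ref{recursion}) and
evaluating at $\xi$, we find
$$
\gamma_k(\xi)=\gamma_1(\xi)^k/k!\qquad(1\le k\le d+1).
$$
But $\gamma_{d+1}=0$. So all the $\gamma_k$ vanish at $\xi$, and $\xi=0$.
\end{proof}

\section{The degeneration $\cX$}
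Although $\mG_m$ need not act on $X$, it acts on $\mP^d$ by rescaling $t$.
We use this action to degenerate $X$. Consider the morphism
$$
\Psi:X\times\mG_m\to\mP^d\times\mA^1,\qquad
\Psi(x,s)=([p_x(t/s)],s).
$$
It is finite over $\mP^d\times\mG_m$. Let $\cX$ be the normalization of the
closure of its image in the function field of $X\times\mG_m$. Then $\Psi$
extends to a finite morphism $\cX\to\mP^d\times\mA^1$. The function
$s:\cX\to\mA^1$ is projective, and $s^{-1}(\mG_m)=X\times\mG_m$. Put
$X_0=s^{-1}(0)$.

Define actions $\alpha$ of $\mG_a$ and $\lambda$ of $\mG_m$ on
$X\times\mG_m$ by
\begin{equation}\label{actions}
\alpha_u(x,s)=(\varphi_{u/s}(x),s),\qquad \lambda_a(x,s)=(x,as).
\end{equation}
They satisfy
\begin{equation}\label{commute}
\lambda_a\,\alpha_u\,\lambda_a^{-1}=\alpha_{au}.
\end{equation}
The map $\Psi$ is equivariant if we let these groups act on
$\mP^d\times\mA^1$ by
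$$
\alpha_u([p(t)],s)=([p(t+u)],s),\qquad
\lambda_a([p(t)],s)=([p(t/a)],as).
$$
Normalization commutes with the product by a smooth variety, so both actions
extend to $\cX$.

\begin{theorem}\label{smooth}
The morphism $s:\cX\to\mA^1$ is smooth. Its fibre $X_0$ is connected and
contains $E$ as an open subset. On $E$, the vector field of $\alpha$ is $Q$,
and $\lambda_a$ is multiplication by $a^{-1}$. The origin of $E$ is the only
fixed point of $\alpha$ in $X_0$.
\end{theorem}

\begin{proof}
Consider the deformation of $Y$ to its tangent space at $o$,
$$
\cD=\Spec\bigoplus_{k\in\mZ}\fm^k s^{-k},
$$
where $\fm^k=\mC[Y]$ for $k\le 0$. It is irreducible and smooth over
$\mA^1$. Over $\mG_m$ it equals $Y\times\mG_m$. Its fibre over $0$ is $E$,
on which the function $x_i/s$ restricts to $\xi_i$.

The functions $s^{-k}c_k$ are regular on $\cD$. So $\Psi$ defines a morphism
$\cD\to\mA^d\times\mA^1$, which is given on $E$ by
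$(\gamma_1,\dots,\gamma_d)$. These forms have no nontrivial common zero by
Proposition \ref{isolated}, so they define a finite map on $E$. Hence
$\cD\to\mA^d\times\mA^1$ has finite fibres. Since $\cD$ is normal, this
morphism lifts to a birational quasi-finite morphism $\cD\to\cX$. By
Zariski's Main Theorem, the lift is an open immersion. By (\ref{actions}),
the vector field of $\alpha$ on $\cD$ is $s^{-1}V$. It sends $x_i/s$ to
$V(x_i)/s^2$, so it restricts to $Q$ on $E$. The formula for $\lambda_a$ on
$E$ also follows from (\ref{actions}).

The general fibre of $s$ is connected and $\cX$ is irreducible. So $X_0$ is
connected by Zariski's connectedness theorem, and then so is its
$\alpha$--fixed locus. This locus lies over the single point $([1],0)$, so
it is finite. It therefore consists of the origin of $E$.

Finally, the points where $s$ is not smooth form a closed $\alpha$--stable
subset of $X_0$. This subset does not meet $\cD$, and hence contains no
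fixed point of $\alpha$. So it is empty.
\end{proof}

By (\ref{commute}), the Borel subgroup of $SL_2(\mC)$ acts on $X_0$ through
$\alpha_u$ and $\lambda_{a^2}$, and its unipotent radical has a single fixed
point. For any such action on a smooth projective variety, the complex
cohomology ring is isomorphic to the coordinate ring of the zero scheme of
the unipotent vector field, graded by the weights of the diagonal torus.
This is a theorem of Akyildiz and Carrell (see \cite{AC}, and \cite[\S 9]{BC}
for a proof by equivariant cohomology). Here the zero scheme is defined in
$E$ by the quadrics $Q_1,\dots,Q_n$, which form a regular sequence. As $X$
is diffeomorphic to $X_0$, we obtain

\begin{corollary}\label{ring}
There are isomorphisms of graded algebras
$$
H^*(X,\mC)\cong H^*(X_0,\mC)\cong\mC[\xi_1,\dots,\xi_n]/(Q_1,\dots,Q_n),
$$
where each $\xi_i$ has degree $2$. In particular,
$b_{2k}(X)=b_{2k}(X_0)=\binom{n}{k}$.
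\end{corollary}

\section{The first main result}
All orbits in $X$ have the same limit, so limits cannot define the cells. We
use the next term instead. For $x\in X$, let $\xi(x)\in E$ be the derivative
of $f_x$ at $\infty$ with respect to $1/t$. In coordinates,
\begin{equation}\label{asymptotic}
\varphi_t(x)=\frac{\xi(x)}{t}+O(t^{-2})\qquad(t\to\infty).
\end{equation}
Substituting (\ref{asymptotic}) into the differential equation of the flow,
we see that $\xi(x)$ belongs to
$$
\Sigma=\{\xi\in E\mid Q(\xi)=-\xi\}.
$$
For $\xi\in\Sigma$, put
$$
X(\xi)=\{x\in X\mid \xi(x)=\xi\}.
$$
These sets are stable under the flow, and they depend only on $V$.

\begin{theorem}\label{main}
Let $V$ be a vector field with an isolated totally degenerate zero on a
smooth connected projective variety $X$ of dimension $n$. Then $\Sigma$ has
$2^n$ elements, and the sets $X(\xi)$, $\xi\in\Sigma$, are the cells of an
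affine paving of $X$. For each $\xi\in\Sigma$, the eigenvalues of
$-1-dQ_\xi$ are nonzero integers, and $\dim X(\xi)$ is the number of
positive ones, counted with multiplicity. Exactly $\binom{n}{k}$ cells have
dimension $k$.
\end{theorem}

\begin{proof}
The fixed points of $\lambda$ in $\cX$ lie over the points $([t^k],0)$,
$0\le k\le d$. So they are finite in number and belong to $X_0$. For such a
point $\z$, put
$$
\cX_\z=\{z\in\cX\mid\lim_{a\to0}\lambda_a(z)=\z\},\qquad
X_\z=\{x\in X\mid(x,1)\in\cX_\z\}.
$$

We first show that $X_\z$ is an affine space. The variety $\cX$ is smooth
and quasi-projective. By \cite{BB}, the set $\cX_\z$ is locally closed and
equivariantly isomorphic to $(T_\z\cX)^+$, the sum of the positive weight
spaces in $T_\z\cX$. On this vector space, $s$ is a polynomial of weight
one. All the variables have positive integral weights, so $s$ is linear. It
is not zero, because the form $ds_\z$ is nonzero by Theorem \ref{smooth} and
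vanishes on the weight spaces of weight other than one. Hence the level set
$X_\z$ is an affine space, and
\begin{equation}\label{dimension}
\dim X_\z=\dim(T_\z\cX)^+-1=\dim(T_\z X_0)^+.
\end{equation}

Next we show that the $X_\z$ form a paving. The polynomials of degree
exactly $k$ form an affine space $\mA^k\subset\mP^d$, and $\lambda$ acts on
$\mA^k\times\mA^1$ with positive weights. Let $R$ be the coordinate ring of
a connected component of $\Psi^{-1}(\mA^k\times\mA^1)$, with its reduced
structure. It is a graded algebra, finite over $\mC[\mA^k\times\mA^1]$. An
element of negative degree would be nilpotent, and $R_0$ is finite over
$\mC$. So $R$ is non-negatively graded and $R_0=\mC$. This means that the
component is contracted by $\lambda$ to a single fixed point. Thus the
$\cX_\z$ are precisely the connected components of the sets
$\Psi^{-1}(\mA^k\times\mA^1)$. It follows that the closed subsets
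$$
\{x\in X\mid\deg p_x\le k\}
$$
define an affine paving with cells $X_\z$. By Corollary \ref{ring}, there
are $\binom nk$ cells of dimension $k$, and $2^n$ cells in all.

We now identify the cells. As $u\to\infty$, the point $\alpha_u(\z)$ tends to
a fixed point of $\alpha$ in $X_0$, that is, to the origin of $E$. By
(\ref{commute}), $\alpha_u(\z)=\lambda_u(\alpha_1(\z))$. Since $E$ is open
and $\lambda$--stable, it contains the point
$$
\xi_\z=\alpha_1(\z).
$$
Let $x\in X_\z$. Then $(x,a)$ tends to $\z$ as $a\to0$. Applying $\alpha_1$,
we see that $(\varphi_{1/a}(x),a)$ tends to $\xi_\z$. Evaluating the
functions $x_i/s$ of $\cD$ on this path gives
$$
\lim_{a\to0}\frac{x_i(\varphi_{1/a}(x))}{a}=\xi_i(\xi_\z).
$$
In other words, $\xi(x)=\xi_\z$. The points $\xi_\z$ are distinct and the
$X_\z$ cover $X$, so $X_\z=X(\xi_\z)$. By Proposition \ref{isolated}, the
$n$ quadratic equations of $\Sigma$ have no solution at infinity. So
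$\Sigma$ has at most $2^n$ points by B\'ezout's theorem, and the $\xi_\z$
exhaust it.

It remains to compute the weights in (\ref{dimension}). Let $H$ be the
vector field of $\lambda$ on $X_0$. On $E$, it is given by $H(\xi)=-\xi$.
By (\ref{commute}),
$$
\alpha_1\lambda_a\alpha_1^{-1}=\alpha_{1-a}\lambda_a,
$$
so $\alpha_1$ carries $H$ to $H-Q$. Hence the weights of $T_\z X_0$ are the
eigenvalues of the linear part of $H-Q$ at $\xi_\z$, which is
$-1-dQ_{\xi_\z}$. They are nonzero because $\z$ is an isolated fixed point.
\end{proof}

\section{The cone of curves}
The labels of the cells have a homological meaning. Let
$[f_x]\in H_2(X,\mZ)$ be the class of the orbit closure of $x$, with
$[f_o]=0$. The degree formula (\ref{residue}) below is due to Hu and Wu
\cite[\S 5]{HW}.

\begin{proposition}\label{cone}
There is a linear isomorphism $E\to H_2(X,\mC)$ that sends $\xi(x)$ to
$[f_x]$ for all $x\in X$. Thus two points lie in the same cell if and only
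if their orbit closures are homologous. Moreover, the class of any curve in
$X$ is a non-negative integral combination of the classes of the $n$
one-dimensional cells.
\end{proposition}

\begin{proof}
We have $c_1(\varphi_t(x))=p_x'(t)/p_x(t)$. Comparing the coefficients of
$1/t$ at infinity and using (\ref{degree}), we get
\begin{equation}\label{residue}
\deg f_x^*L=\gamma_1(\xi(x)).
\end{equation}
This holds for every very ample $L$, with a linear form $\gamma_1$ depending
on $L$. Since $X$ has an affine paving, $H^2(X,\mC)$ has a basis of very
ample classes. So there is a linear map $E\to H_2(X,\mC)$ sending each
$\xi(x)$ to $[f_x]$. Each one-dimensional cell is an orbit, and the closures
of these cells form a basis of $H_2(X,\mZ)$. Hence this map is onto. It is
bijective because $b_2(X)=n$.

Any curve $\Gamma$ is homologous to the limit of the cycles
$\varphi_t(\Gamma)$ as $t\to\infty$, which is a sum of orbit closures. By
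induction on the degree, it suffices to show that $[f_x]$ is a sum of at
least two nonzero classes $[f_y]$ whenever $x$ lies in a cell $C$ of
dimension at least two.

Let $k$ be the degree of $p_x$. The set $P(C)$ consists of monic polynomials
of degree $k$. It is stable under translations and has dimension at least
two. So there are points $y_j\in C$ such that the diameter of the set of
roots of $p_{y_j}$ tends to infinity. After passing to a subsequence, their
orbit closures converge in the Chow variety to a sum of orbit closures, of
total class $[f_x]$. Suppose that this sum has only one term, the orbit
closure of $y\ne o$. Then $\deg p_y=k$, and suitable translates of the $y_j$
converge to $y$. The roots of their polynomials then converge to those of
$p_y$, a contradiction.
\end{proof}

In particular, the nef cone of $X$ is spanned by a basis of $H^2(X,\mZ)$.

\section{The general case}
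We now allow several zeros, and nonzero eigenvalues. The reduction to the
fixed locus of a torus is the usual one (compare \cite[\S 4]{HW}).

\begin{theorem}\label{general}
Let $V$ be a vector field on a smooth connected projective variety $X$, with
finite nonempty zero set $Z$. Assume that $\ker dV_p=\ker(dV_p)^2$ for all
$p\in Z$. Then $X$ has an affine paving.

Multiply $V$ by a nonzero constant so that no nonzero eigenvalue of any
$dV_p$ is purely imaginary. Let $k(p)=\dim\ker dV_p$, and let $m(p)$ be the
number of eigenvalues of $dV_p$ with positive real part, counted with
multiplicity. Then
\begin{equation}\label{poincare}
\sum_j b_{2j}(X)\,q^j=\sum_{p\in Z}q^{m(p)}(1+q)^{k(p)}.
\end{equation}
\end{theorem}

\begin{proof}
Since the flow fixes a point, its Zariski closure in $\Aut^0(X)$ is a
connected commutative linear algebraic group. Write it as $T\times U$, with
$T$ a torus and $U$ unipotent, and write $V=V_s+V_u$ accordingly. Then
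$Z=(X^T)^U$, and $X^T$ is the zero set of $V_s$.

Let $F$ be a component of $X^T$. It is smooth, projective and $U$--stable.
The set $F^U$ is nonempty, connected and finite, so it is a single point
$p$. Now $d(V_s)_p$ is the semisimple part of $dV_p$, and $T_pF$ is its
kernel. By our assumption, $T_pF=\ker dV_p$. So $\dim F=k(p)$, and if
$k(p)>0$, then $p$ is an isolated totally degenerate zero of $V|_F$. By
Theorem \ref{main}, $F$ has an affine paving with $\binom{k(p)}{j}$ cells of
dimension $j$.

Choose a one-parameter subgroup $\mu$ of $T$ whose direction is close to the
real part of $V_s$. We may then assume that each nonzero weight of $T$ in
each $T_pX$ has the same sign on $\mu$ as the real part of the corresponding
eigenvalue of $dV_p$. Every component of $X^\mu$ meets $X^T$, so
$X^\mu=X^T$. By \cite{BB,BB2}, $X$ has a filtration by closed subsets whose
successive differences are the attracting sets $X_F^+$ for $\mu$. The limit
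map $X_F^+\to F$ is a Zariski locally trivial fibration with fibre
$\mA^{m(p)}$.

Let $C$ be a cell of $F$. Its preimage in $X_F^+$ is a smooth affine variety
$\Spec R$, where $R$ is a non-negatively graded domain and $R_0=\mC[C]$. The
conormal module $N=R_+/R_+^2$ is graded and projective of rank $m(p)$ over
$R_0$. A graded lift of $N$ to $R_+$ gives a surjection
$\Sym_{R_0}N\to R$, which is an isomorphism because both rings are domains
of the same dimension. By the Quillen--Suslin theorem, $N$ is free. So the
preimage of $C$ is an affine space of dimension $\dim C+m(p)$. These
preimages pave $X$, and counting them gives (\ref{poincare}).
\end{proof}

For a projective variety with an affine paving, the cycle class maps are
isomorphisms. See \cite[Example 19.1.11]{Fu} for Chow groups, and \cite{LF}
for Lawson homology. Hence we have

\begin{corollary}
Under the assumptions of Theorem \ref{general}, $X$ contains $\mA^n$ as an
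open subset, and $H_*(X,\mZ)$ is torsion free. The maps
$$
\CH_j(X)\to H_{2j}(X,\mZ),\qquad L_jH_k(X)\to H_k(X,\mZ)
$$
are isomorphisms for all $j\ge 0$ and $k\ge 2j$.
\end{corollary}

\section{An example without torus action}
We show that Theorem \ref{main} cannot be obtained by finding a torus action
on $X$ itself. On the space $W$ of polynomials of degree at most two, the
expression
$$
\langle p,q\rangle=p''q-p'q'+pq''
$$
is constant in $t$. It defines a nondegenerate symmetric bilinear form,
invariant under translations. Let $g\in GL(W)$ be the translation
$p(t)\mapsto p(t+1)$, and define $X\subset\mP(W)^3$ by
$$
\langle p_1,p_2\rangle=\langle p_2,p_3\rangle=\langle p_3,gp_1\rangle=0.
$$
This is a Fano threefold of the Mori--Mukai family 3.13, whose automorphisms
are studied in \cite{CPS}. We check directly the facts that we need.

The translations act on $X$, with the single fixed point $o=([1],[1],[1])$.
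Near $o$, write $p_i=1+y_it+u_it^2/2$. Up to terms of order at least two that
involve some $u_i$, the equations read
$$
u_i+u_j=y_iy_j\qquad(i\ne j).
$$
So $X$ is smooth at $o$, with coordinates $y_1,y_2,y_3$. Every nonempty
closed stable subset contains $o$, so $X$ is smooth and connected. As
$V(y_i)=u_i-y_i^2$, the zero $o$ is totally degenerate, and
$$
Q_i=-\xi_i^2+\tfrac12(\xi_i\xi_j+\xi_i\xi_k-\xi_j\xi_k),
\qquad\{i,j,k\}=\{1,2,3\}.
$$
The set $\Sigma$ consists of $(0,0,0)$, the permutations of $(1,0,0)$, the
permutations of $(2,2,1)$, and $(2,2,2)$. Here
$\xi(x)=(\deg p_1,\deg p_2,\deg p_3)$. So the eight cells are obtained by
prescribing the degrees of the three polynomials.

Suppose a torus acts on $X$. The projection of $X$ to any two factors is
birational onto a smooth hypersurface of bidegree $(1,1)$. So the three
projections to $\mP(W)$ have connected fibres. By Blanchard's lemma
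\cite{Bl}, each element of the torus acts through semisimple linear maps
$A_1,A_2,A_3$ of $W$, which preserve the three hypersurfaces. The first two
hypersurfaces force $A_3$ to be proportional to $A=A_1$. The third then
gives $A^*gA=\kappa g$ for some $\kappa\ne0$, where $A^*$ is the adjoint of
$A$. Taking adjoints, we get $A^*g^{-1}A=\kappa g^{-1}$. Hence $A$ commutes
with $g^2$, which has a single Jordan block. So $A$ is a scalar, and the
same follows for $A_2$ and $A_3$. The torus therefore acts trivially.

\section{Some concluding remarks}
For a vector field with a single zero $o$, Hu and Wu prove that
$b_2(X)\le\dim\ker dV_o$ \cite[\S 5]{HW}. Together with Corollary
\ref{ring}, this shows that the zero is totally degenerate if and only if
$b_2(X)=n$. So Theorem \ref{main} describes the varieties on which the bound
$b_2(X)\le n$ is attained.

Proposition \ref{estimate} holds for every action of $\mG_a$ with one fixed
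point. The hypothesis $dV_o=0$ enters through the inclusions
$V(\fm^k)\subseteq\fm^{k+1}$. For a general nilpotent linear part, the
powers of $\fm$ would have to be replaced with a weighted filtration that is
shifted by $V$ and satisfies the matching estimate. We do not know whether
such a filtration always exists.

\end{document}
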